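\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}

\title{Distance-regular graphs that are determined\\ by their Kneser graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph of diameter $d$.
We ask when the relation `distance at most $j$' generates the
Bose-Mesner algebra of $\Gamma$ under ordinary and entrywise multiplication.
For $j=d-1$ this is a question about the Kneser graph $\Gamma_d$.
Suppose that the spheres of $\Gamma$ still grow at radius $j$, or that the
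complement of a ball of radius $j$ is connected and not a single vertex.
We show that the whole algebra is generated, unless $j$ is even and
$\Gamma_1\cup\Gamma_2$ is distance-regular, or $j=d-1\in\{3,4\}$ and
$\Gamma_d$ is strongly regular.
Outside these cases, every permutation that preserves the relation
is an automorphism of $\Gamma$.
\end{abstract}

\bigskip
Throughout, $\Gamma$ is a distance-regular graph with $n$ vertices,
valency $k$ and diameter $d\ge2$. We follow the notation of \cite{BCN}.
In particular, $\Gamma_i$ is the distance-$i$ graph, $A_i$ is its adjacency
matrix, $k_i$ is its valency, $A=A_1$, and $\cA$ is the Bose-Mesner algebra.
The graph $\Gamma_d$ is the Kneser graph of $\Gamma$.

Brouwer and Fiol \cite{BF} studied the graphs for which the powers of $A_d$
fail to span $\cA$, and compared this failure to imprimitivity
(see also \cite{F14}). Their examples are of many different kinds.
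However, $\cA$ has a second product, the entrywise one, and a repeated
eigenvalue of $A_d$ need not mean that anything about $\Gamma$ has been lost.
We shall see that, under mild conditions, a loss that survives both products
has essentially one cause.

\medskip
Put $F_j=A_0+\cdots+A_j$, and let $\Gamma_{\le j}$ be the graph with
adjacency matrix $F_j-I$. For $1\le j\le d-1$, let $\cA_j$ be the smallest
subspace of $\cA$ that contains $I$, $J$, $F_j$ and is closed under ordinary
and entrywise multiplication. This is the coherent (or Weisfeiler-Leman)
closure of $\Gamma_{\le j}$. Since $F_{d-1}=J-A_d$, the coherent closure of
the Kneser graph is $\cA_{d-1}$.
A permutation matrix that commutes with $F_j$ commutes with all of $\cA_j$.
So if $\cA_j=\cA$, then $\Aut\Gamma_{\le j}=\Aut\Gamma$.

Let $\Gamma_{>j}(x)$ be the subgraph of $\Gamma$ induced on the vertices at
distance more than $j$ from $x$. Call $j$ {\em admissible} when
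$1\le j\le d-1$ and at least one of the following holds.

\smallskip
(a) $j\le 2$ or $j\le d/2$.

(b) $j\ge3$ and $b_{j-2}>c_{j+1}$.

(c) For some vertex $x$, the graph $\Gamma_{>j}(x)$ is connected and has an edge.

\smallskip\noindent
Since $b_{j-2}\ge b_j$ and $k_jb_j=k_{j+1}c_{j+1}$,
every $j\ge1$ with $k_{j+1}>k_j$ is admissible.

\begin{Theorem}\label{main}
Let $j$ be admissible. Then one of the following holds.

(i) $\cA_j=\cA$.

(ii) $j$ is even, the graph $\Gamma_1\cup\Gamma_2$ is distance-regular,
and $\cA_j$ is its Bose-Mesner algebra.

(iii) $j=d-1$ and $d\in\{4,5\}$, the graph $\Gamma$ is primitive with
$k_d<k_{d-1}$, and $\Gamma_d$ is strongly regular.

\noindent
In cases (ii) and (iii) we have $b_j+c_{j+1}=k+1$.
\end{Theorem}

If $j$ is even and $\Gamma_1\cup\Gamma_2$ is distance-regular, then $F_j$
lies in the Bose-Mesner algebra of that graph, so that (i) fails.
Thus we get a complete answer when the last sphere is the largest.

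\begin{Corollary}\label{kneser}
Suppose that $k_d>k_{d-1}$. The coherent closure of $\Gamma_d$ is smaller
than $\cA$ if and only if $d$ is odd and $\Gamma_1\cup\Gamma_2$ is
distance-regular. In all other cases $\Aut\Gamma_d=\Aut\Gamma$. \qed
\end{Corollary}

Statements of the form $\Aut\Gamma_{\le j}=\Aut\Gamma$ are known for many
particular geometries. Huang and Havlicek \cite{HH} and Huang \cite{H}
obtain them for spaces of matrices and Grassmann spaces from a list of
geometric axioms. For buildings see \cite{AVM,DSVM,KVM}, and for the
fusions of the Johnson scheme see \cite{M}.
In Theorem \ref{main} there is no geometry and no group. In this respect it
resembles Smith's description of the imprimitive distance-regular graphs
(\cite{BCN}, 4.2.1).

\medskip
Some hypothesis is needed: for an antipodal graph with $d\ge4$ the algebra
$\cA_{d-1}$ has dimension 3, and none of (i)--(iii) holds.
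Two questions are left open. We have not shown that primitivity alone
suffices in Theorem \ref{main}. Nor have we excluded case (iii), which
according to a conjecture of Fiol \cite{F01} does not occur.

\subsection*{Fusions}
For $M\in\cA$, let $M(i)$ be the coefficient of $A_i$ in $M$. Then
\begin{equation}\label{basic}
\tr A_iM=nk_iM(i),\qquad
(AM)(i)=c_iM(i-1)+a_iM(i)+b_iM(i+1).
\end{equation}
For $S\subseteq\{0,\ldots,d\}$ put $A_S=\sum_{i\in S}A_i$ and
$k_S=\sum_{i\in S}k_i$. We write $[a,b]$ for $\{a,a+1,\ldots,b\}$.
Recall that the condition $p^h_{il}\ne0$ is symmetric in $h,i,l$,
and that it holds when $h=i+l\le d$.

A {\em fusion} is a subspace $\cF$ of $\cA$ that contains $I$ and $J$ and is
closed under both products. It has a basis consisting of matrices $A_S$,
where $S$ runs through the parts of a partition of $[0,d]$.
We call these parts {\em classes}. One of them is $\{0\}$.
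If $M\in\cF$, then $M(i)$ only depends on the class of $i$. In particular,
the 0-1 matrix with the same support as $M$ is in $\cF$ as well.

Fix a fusion $\cF$. Let $C$ be the class of 1, and let $g$ be the largest
element of~$C$. Seen from $\cF$, a step of length $g$ is the same as a step
along an edge:

\begin{Proposition}\label{step}
If $M,N\in\cF$ and $l\in C$, then
$\tr A_lMN=\frac{k_l}{k}\tr AMN$.
\end{Proposition}
\Proof
We have $(MN)(l)=(MN)(1)$, since $MN\in\cF$. Now use \eqref{basic}.
\qed

Suppose that $F_j\in\cF$, where $1\le j\le d-1$. Then $[1,j]$ is a union of
classes, so that $g\le j$. We first find the class at the boundary of this ball.

\begin{Proposition}\label{boundary}
Let $F_j\in\cF$, where $1\le j\le d-1$. If $j+g\le d$, or if $j$ is
admissible, then the class of $j$ is $[j+1-g,j]$.
\end{Proposition}
\Proof
Let $D$ be the class of $j$. Put $Y=J-F_j$ and $H=A_CY$.
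Both matrices are in $\cF$. For a class $S\subseteq[0,j]$ and $i\in S$,
Proposition \ref{step} gives
$$
nk_SH(i)=\tr A_CA_SY=\frac{k_C}{k}\tr AA_SY .
$$
The last trace counts the triples $(x,y,z)$ with $d(x,y)\in S$, $y\sim z$
and $d(x,z)>j$. Such triples exist precisely when $j\in S$.
Hence there is a number $h>0$ with
\begin{equation}\label{flat}
H(i)=h\quad(i\in D),\qquad H(i)=0\quad(i\in[0,j]\setminus D).
\end{equation}
In other words, $D$ is the set of all $i\le j$ such that $p^i_{lm}\ne0$ for
some $l\in C$ and some $m>j$. By the triangle inequality
$D\subseteq[j+1-g,j]$, and the choice $l=g$, $m=j+1$ shows that $j+1-g\in D$.
It remains to show that $D$ has no gaps.

If $g\le2$ this is clear. If $j+g\le d$, then for $i\in[j+1-g,j]$ we can
take $l=g$ and $m=i+g$. Since $g\le j$, this also takes care of (a).

Assume (b). The matrix $AY$ is nonnegative, with $(AY)(j+1)=k-c_{j+1}$
and $(AY)(i)=k$ for $i>j+1$. Thus $AY\ge(k-c_{j+1})Y$ entrywise.
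Multiplication by the nonnegative matrix $A_C$, which commutes with $A$, yields
$$
AH\ge(k-c_{j+1})H .
$$
If $D$ has a gap, there is an $r\in D$ with $r\le j-2$ and $r+1\notin D$.
By \eqref{basic} and \eqref{flat},
$$
(k-c_{j+1})h\le(AH)(r)\le(c_r+a_r)h=(k-b_r)h .
$$
So $c_{j+1}\ge b_r\ge b_{j-2}$, contrary to (b).

Assume (c). Fix a vertex $w$ with $d(x,w)=g$, and let $W$ be the set of
distances from $w$ to the vertices of $\Gamma_{>j}(x)$. Then
$$
W=\{i\mid p^g_{im}\ne0\mbox{ for some }m>j\},
$$
so that $j+1-g\in W$ and $W\cap[0,j]\subseteq D$.
Since $\Gamma_{>j}(x)$ is connected, $W$ is an interval.
Since it has an edge, $\tr AY^2>0$. By Proposition \ref{step} also
$\tr A_gY^2>0$, which says that $W$ contains a number larger than $j$.
Therefore $[j+1-g,j]\subseteq W$.
\qed

All other classes now follow.

\begin{Proposition}\label{power}
Let $F_j\in\cF$, where $j$ is admissible. Then $g$ divides $j$, the graph
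$\Gamma_{\le g}$ is distance-regular, and $\cF$ is its Bose-Mesner algebra.
\end{Proposition}
\Proof
By Proposition \ref{boundary}, the interval $[j+1-g,j]$ is a class, so that
$F_{j-g}\in\cF$. If $j>g$, the same proposition applies to $j-g$, because
$(j-g)+g\le d$. Continuing in this way, we find that $g$ divides $j$ and that
$C=[1,g]$.

Put $F_i=J$ for $i>d$. The matrices $(F_g)^r$ and $F_{rg}$ have the same
support, so $F_{rg}\in\cF$ for all $r\ge1$. Let $r\ge1$ and $rg<d$.
The interval $U=[rg+1,\min(rg+g,d)]$ is a union of classes, and
$(A_gF_{rg})(i)>0$ for all $i\in U$. So for each class $S\subseteq U$ we have
$\tr A_gA_SF_{rg}>0$. By Proposition \ref{step} also $\tr AA_SF_{rg}>0$,
and this forces $rg+1\in S$. Hence $U$ is a single class.
We have shown that $\cF$ is spanned by the distance matrices of
$\Gamma_{\le g}$. Since $\cF$ is closed under matrix multiplication,
this graph is distance-regular.
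\qed

\subsection*{Distance-regular powers}
We have to find the $g$ for which $\Gamma_{\le g}$ can be distance-regular.
For $g=2$ the answer is in \cite{BCN}, 4.2.18.

Let $T$ be the symmetric tridiagonal matrix, indexed by $[0,d-1]$, with
$$
T_{ii}=k-b_i-c_{i+1},\qquad T_{i-1,i}=T_{i,i-1}=\sqrt{b_ic_i}.
$$
This is the symmetric form of the well-known matrix whose eigenvalues are the
eigenvalues of $\Gamma$ other than $k$ (cf.~\cite{BCN}, \S4.1).

\begin{Proposition}\label{moments}
Let $\Gamma_{\le g}$ be distance-regular, and let $j<d$ be a positive
multiple of $g$. Then $(T^m)_{jj}=(T^m)_{00}$ for $0\le m\le g-1$.
\end{Proposition}
\Proof
The form $\langle M,N\rangle=\frac1n\tr(kI-A)MN$ is an inner product on
$\cA/\mathbb{R}J$. For $0\le i<d$ we have
$(kI-A)F_i=b_iA_i-c_{i+1}A_{i+1}$, and therefore
\begin{equation}\label{diff}
\langle F_i,M\rangle=k_ib_i\,(M(i)-M(i+1))
\end{equation}
and (with $F_{-1}=0$)
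$$
AF_i=b_iF_{i-1}+(k-b_i-c_{i+1})F_i+c_{i+1}F_{i+1}.
$$
So $F_0,\ldots,F_{d-1}$ is an orthogonal basis, and after normalization of
this basis, multiplication by $A$ has matrix $T$.

Write $F_l=f_l(A)$, where $f_l$ is a polynomial of degree $l$, and let
$1\le l\le g-1$. The matrix $F_j^2$ is in the Bose-Mesner algebra of
$\Gamma_{\le g}$, so its coefficients at $l$ and $l+1$ are equal.
By \eqref{diff}, $\langle F_lF_j,F_j\rangle=\langle F_l,F_j^2\rangle=0$.
Also $\langle F_lF_0,F_0\rangle=0$. Thus $f_l(T)_{jj}=f_l(T)_{00}$.
This holds for $l=0$ as well, and $f_0,\ldots,f_{g-1}$ span the polynomials
of degree less than $g$.
\qed

For $m=1$ and $m=2$ we obtain (with $b_d=0$)
\begin{align}
b_j+c_{j+1}&=k+1 &&(g\ge2),\label{m1}\\
b_jc_j+b_{j+1}c_{j+1}&=b_1 &&(g\ge3).\label{m2}
\end{align}

\begin{Corollary}\label{nopower}
If $3\le g\le d-2$, then $\Gamma_{\le g}$ is not distance-regular.
\end{Corollary}
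\Proof
Otherwise, take $j=g$. Since $c_j\ge1$ and $b_{j+1}\ge1$,
equations \eqref{m1} and \eqref{m2} give $b_1\ge b_j+c_{j+1}=k+1$.
\qed

\subsection*{The case \boldmath$g=d-1$}
The graph $\Gamma_{\le d-1}$ is distance-regular precisely when its complement
$\Gamma_d$ is strongly regular (possibly a union of cliques).
Suppose that this is the case, and that $d\ge4$.
Proposition \ref{moments} now compares the two corners of $T$.
The corner entries of $T,T^2,T^3,T^4$ determine, one after the other,
the first diagonal entry, the first off-diagonal entry, the second diagonal
entry and the second off-diagonal entry, counted from that corner. Hence
\begin{align}
b_{d-1}=a_d+1,\qquad b_{d-1}c_{d-1}&=b_1,\label{s1}\\
b_{d-2}+c_{d-1}&=b_1+c_2 &&(d\ge5),\label{s2}\\
b_{d-2}c_{d-2}&=b_2c_2 &&(d\ge6).\label{s3}
\end{align}
For $d=4$, the equations \eqref{s1} were found in \cite{BF}.

If $c_{d-1}=1$, then each vertex neighborhood is a disjoint union of cliques
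of size $s=a_1+1$, and by \eqref{s1} the intersection array has the form
\begin{equation}\label{gm}
\{s(t+1),st,\ldots,st;\,1,\ldots,1,s+1\}.
\end{equation}
This is the array of a generalized Moore geometry $GM_d(s,t,s+1)$.
We use the theorem of Roos, van Zanten, Coster and Damerell \cite{RZ,DRZ} that
{\em no distance-regular graph has array \eqref{gm} with $st>1$ and $d\ge4$}.
(Fuglister \cite{Fu} gives the bound $d\le13$ for an arbitrary last entry.)

In order to reach \eqref{gm} we need a piece of circuit chasing in the
style of \cite{BN}. It is probably known; we include a proof.

\begin{Proposition}\label{pentagon}
If $d\ge4$, $c_4=1$ and $b_2=b_3$, then $b_1=b_2$.
\end{Proposition}
\Proof
We have $c_2=c_3=c_4=1$. Let $u\sim x$, $d(u,y)=2$ and $d(x,y)=3$.
The $b_3$ neighbors of $y$ at distance 4 from $x$ are among the $b_2$
neighbors of $y$ at distance 3 from $u$, so these two sets coincide.
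Thus, in this situation,

\smallskip
$(*)$ a neighbor of $y$ at distance 3 from $x$ has distance 2 from $u$.

\smallskip\noindent
Suppose that $b_1>b_2$, that is, $a_2>a_1$. Then

\smallskip
$(**)$ if $u\sim v\sim w$ and $d(u,w)=2$, then $w$ has a neighbor at
distance 2 from both $u$ and $v$.

\smallskip\noindent
Take $p_0\sim p_1\sim p_2$ with $d(p_0,p_2)=2$. Let $p_3$ be the neighbor of
$p_2$ provided by $(**)$, and let $p_4$ be the common neighbor of $p_3$ and
$p_0$. Since $c_2=1$, the pentagon $p_0p_1p_2p_3p_4$ is induced.

Choose $w\sim p_0$ with $d(w,p_2)=3$. Since $c_3=1$, also $d(w,p_3)=3$, and
hence $d(w,p_1)=d(w,p_4)=2$. By $(**)$ there is a $z\sim w$ with
$d(z,p_1)=d(z,p_0)=2$. As $z\ne p_0$ and $c_3=1$, both $p_2$ and $p_3$ have
distance at least 3 from $z$. So $d(z,p_2)=3$. Since $d(z,p_4)\le3$ and
$c_4=1$, we cannot have $d(z,p_3)=4$. So $d(z,p_3)=3$, and $(*)$, with
$(x,u,y)=(p_3,p_4,w)$, gives $d(z,p_4)=2$.

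Let $v$ be the common neighbor of $z$ and $p_1$. Then $(*)$, with
$(x,u,y)=(z,v,p_2)$, gives $d(v,p_3)=2$. Since $c_3=1$, it follows that $v$ is
also the common neighbor of $z$ and $p_4$. Now $v$ is adjacent to $p_1$ and
$p_4$, so $v=p_0$. But $d(z,p_0)=2$, a contradiction.
\qed

\begin{Proposition}\label{srg}
Let $d\ge4$ and let $\Gamma_d$ be strongly regular. Then $k_d<k_{d-1}$.
If moreover $a_d\ge2$, then $d\le5$.
\end{Proposition}
\Proof
Suppose that $k_d\ge k_{d-1}$, that is, $b_{d-1}\ge c_d$.
Since $b_{d-1}+c_d=k+1$, we have $2b_{d-1}\ge k+1$.
By \eqref{s1}, $c_{d-1}=1$ and $b_1=b_{d-1}\ge2$.
So $\Gamma$ has array \eqref{gm} with $st>1$, which is impossible.

Suppose that $a_d\ge2$ and $d\ge6$. By \eqref{s1} we have
$c_{d-1}\le\frac13b_1$, by \eqref{s2} we have $b_{d-2}>\frac23b_1$, and by
\eqref{s3} we have $c_3\le c_{d-2}<\frac32c_2$.
But a distance-regular graph with $d\ge4$ and $c_2>1$ has $c_3\ge\frac32c_2$
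(\cite{BCN}, 5.4.1). Hence $c_2=c_{d-2}=1$, and $b_{d-2}=b_2$ by \eqref{s3}.
Proposition \ref{pentagon} gives $b_1=b_2$, and then \eqref{s2} gives
$c_{d-1}=1$. Again $\Gamma$ has array \eqref{gm}, with $st=b_{d-1}\ge3$.
\qed

\noindent{\bf Proof of Theorem \ref{main}.}\quad
Apply Proposition \ref{power} to $\cF=\cA_j$. If $g=1$ we have (i), and if
$g=2$ we have (ii). The last assertion of the theorem is \eqref{m1}.

Let $g\ge3$. By Corollary \ref{nopower} we have $g=j=d-1$, so that $d\ge4$,
the graph $\Gamma_d$ is strongly regular, and (a) does not hold.
We claim that $a_d\ge2$. In case (b) this follows from $c_d<b_{d-3}\le k-1$.
In case (c) we have $a_d\ge1$. If $a_d=1$, then $k_d=2$ by connectedness,
and $k$ divides 2, since $kp^1_{dd}=k_da_d$. However, $b_1\ge2$ by \eqref{s1}.
This proves the claim. It follows that $k\ge3$ and that $\Gamma$ is neither
bipartite nor antipodal, so $\Gamma$ is primitive.
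Proposition \ref{srg} now yields (iii).
\qed

Integrality of the spectrum cannot settle Fiol's conjecture for $d=4$.
Indeed, let $k=36m^2+3m-1$. The array
$$
\{k,\,36m^2,\,2(4m-1)(3m+1),\,3;\ 1,\,2,\,12m^2,\,k-2\}
$$
satisfies \eqref{s1} with $a_4=2$. The matrix $T$ has eigenvalues $12m-1$,
$4m-1$, $-3m-1$, $-9m-1$, and the corresponding multiplicities are $k$ times
$$
\tfrac{(36m-1)(6m+1)}{35},\quad \tfrac{81(6m+1)(3m+1)}{91},\quad
\tfrac{6(36m-1)(4m-1)}{35},\quad \tfrac{3(36m-1)(6m+1)}{91}.
$$
These are integers whenever $m\equiv106\pmod{455}$.
We make no claim about the existence of such graphs.

\subsection*{Examples}
A spectral criterion for (c) is given in \cite{CK}.
If $\Gamma$ is $Q$-polynomial with $d\ge3$, then $\Gamma_{>d-2}(x)$ is
connected \cite{CKT}, and it follows that all $j\le d-2$ are admissible.
Let us look at the Kneser graph, that is, at $j=d-1$, where $d\ge4$.

\medskip
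Let $\Gamma$ have classical parameters $(d,b,\alpha,\beta)$, where
\begin{equation}\label{classical}
b\ge2,\qquad \alpha\ge0,\qquad 2k\ge3c_d .
\end{equation}
Put $[i]=(b^i-1)/(b-1)$ and $\gamma=1+\alpha[d-1]$. Then $k=[d]\beta$ and
$c_d=[d]\gamma$, and
$$
b_{d-3}=([d]-[d-3])(\beta-\alpha[d-3])>
\tfrac78[d]\cdot(\tfrac32-\tfrac14)\gamma>c_d .
$$
So $d-1$ is admissible. The equation $b_{d-1}+c_d=k+1$ reduces to
$\beta-\gamma=b-1$, and when it fails, $\cA_{d-1}=\cA$.
Only the intersection array is used here. For instance,
$\Aut\Gamma_d=\Aut\Gamma$ holds for the quadratic forms graphs, for the twisted
Grassmann graphs \cite{DK}, and for the recent graphs with the parameters of
half dual polar graphs and alternating forms graphs \cite{QXGK}.

\medskip\noindent
Here are some other families for which $d-1$ is admissible.

\medskip\noindent
\begin{tabular}{@{}lll@{}}
name & reason & $\cA_{d-1}=\cA$ \\
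\hline
Johnson graph $J(v,d)$, $v>2d$ & $\Gamma_{>d-1}(x)\cong J(v-d,d)$ & always \\
Hamming graph $H(d,q)$, $q\ge3$ & $\Gamma_{>d-1}(x)\cong H(d,q-1)$ & always \\
Hermitian forms graph & $k_d>k_{d-1}$ & always \\
gen.\ 8- or 12-gon, $(s-1)t>1$ & $k_d>k_{d-1}$ & always \\
dual polar graph ${}^2D_{d+1}(q)$ & $k_d>k_{d-1}$ & always \\
dual polar graph $B_d(q)$, $C_d(q)$ & $k_d>k_{d-1}$ & iff $d$ is even \\
Odd graph, folded $(2d+1)$-cube & $k_d>k_{d-1}$ & iff $d$ is even
\end{tabular}

\medskip\noindent
For the generalized polygons, and for ${}^2D_{d+1}(q)$ with even $d$,
the matrix $A_d$ has repeated eigenvalues on the eigenspaces of $A$ \cite{BF},
so the entrywise product is really needed.
In case (ii) the group can grow: if $\Gamma$ is the Odd graph $O_{d+1}$,
with group ${\rm Sym}(2d+1)$, then $\Gamma_1\cup\Gamma_2$ is a folded Johnson
graph, and admits ${\rm Sym}(2d+2)$.

\subsection*{Other sets of distances}
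Proposition \ref{power} applies to every fusion that contains a suitable ball.
This gives an analog of the theorem of Beckman and Quarles \cite{BQ}
on maps of Euclidean space that preserve a single distance.

\begin{Theorem}\label{sets}
Let $S$ be a set of positive integers with largest element $j\ge2$, where
$2j+1<d$. Suppose that $a_1+a_2>0$ and $b_{2j+1}>k/2$.
Then the coherent closure of $A_S$ is $\cA$, unless $\Gamma_1\cup\Gamma_2$ is
distance-regular and $S$ is a union of pairs $\{2i-1,2i\}$.
In particular, $\Aut\Gamma_j=\Aut\Gamma$.
\end{Theorem}
\Proof
Say that $(\xi,\eta,\zeta)$ {\em occurs} when there are vertices $x,y,z$ with
$d(x,y)=\xi+\eta$, $d(x,z)=\xi+\zeta$ and $d(y,z)=\eta+\zeta$.
Suppose that these distances are at most $2j$. More than half of the neighbors
of $x$ are farther from $y$ than $x$ is, and the same holds for $z$.
Some neighbor has both properties, so $(\xi+1,\eta,\zeta)$ occurs.
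Now $(0,0,0)$ occurs, and since $a_1+a_2>0$, also
$(\frac32,\frac12,\frac12)$ and its permutations occur.
Raising one coordinate at a time, we see that
$(j-\frac i2,\frac i2,\frac i2)$ occurs for $0\le i\le2j$.
(For odd $i$, some coordinate is at least $\frac32$, because $j\ge2$.)
That is, $p^i_{jj}\ne0$ for $0\le i\le2j$.

Thus $A_S^2$ has the same support as $F_{2j}$, and the coherent closure $\cF$
of $A_S$ contains $F_{2j}$. Since $b_{2j-2}>k/2>c_{2j+1}$, the number $2j$ is
admissible. By Proposition \ref{power}, $\cF$ is the Bose-Mesner algebra of
a distance-regular graph $\Gamma_{\le g}$ with $g\le2j\le d-2$.
By Corollary \ref{nopower} we have $g\le2$. If $g=2$, then $S$ is a union of
classes $\{2i-1,2i\}$.
\qed

For example, the graphs that satisfy \eqref{classical} have $a_1>0$ and
$b_{d-2}>k/2$, so that Theorem \ref{sets} applies to them for
$2\le j\le(d-3)/2$.

\end{document}
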